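\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}

\title[Metrics With Quadratic Area Growth]
{\bf A Direct Gradient Estimate For Conformal Metrics With Quadratic Area Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Sun and Tang bounded $\|\nabla u\|_{L^{2,\infty}(D_{1/2})}$ for metrics
$e^{2u}(dx^2+dy^2)$ on the unit disk with quadratic area growth and small total
curvature. We give a short proof without blowup or compactness: the Sobolev
inequality, applied to a function of the distance, bounds $u^+$ in $L^1$, and
Harnack's inequality does the rest. The proof needs the area bound at one center
only, works for every curvature threshold below $2\pi$, and gives a constant
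linear in the area ratio.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 1.2]{LST}, Y. Li, J. Sun and H. Tang obtained the estimate
below, on which they built a convergence theory for surfaces with bounded total
curvature. Here $D_r\subset\C$ is the disk of radius $r$ about $0$, $D=D_1$, and
$g_{euc}=dx^2+dy^2$. For a metric $g$ on $D$ we write $K(g)$ for the Gauss
curvature, $\mu(\cdot,g)$ for the area, $d_g$ for the distance given by paths in
$D$, and $B^g_r(z)$ for the open balls of $d_g$.

\begin{thm}[Li--Sun--Tang]\label{LST}
For each $\Lambda_1$ there is $\epsilon_0\in(0,\frac43\pi)$ with the following
property. Suppose that $g=e^{2u}g_{euc}$ is smooth on $D$, that
$\mu(B_r^g(z),g)<\Lambda_1\pi r^2$ for all $r>0$ and $z\in D_{3/4}$, and that
$\int_D|K(g)|d\mu_g\leq\epsilon_0$. Then
$\|\nabla u\|_{L^{2,\infty}(D_{1/2})}<C(\Lambda_1)$ and, for $1<p<2$,
$$
\|u\|_{W^{1,p}(D_{1/2})}\leq C(\Lambda_1,p)\big(1+|\log\mu(D_{1/2},g)|\big).
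$$
\end{thm}

The purpose of this paper is to prove Theorem \ref{LST} by a short direct
computation.

Since $-\Delta u=K(g)e^{2u}$, the function $u$ is the sum of a logarithmic
potential, which the total curvature controls, and a harmonic function. The
whole difficulty is to bound the gradient of the harmonic part. The flat metrics
with $u=kx$ show that the area hypothesis has to be used for this.

Li, Wei and Zhou \cite{LWZ} treated the analogous problem for conformal
immersions by means of their John--Nirenberg radius. The proof in \cite{LST}
adapts that method and argues by contradiction. It selects points and scales at
which a sequence of counterexamples converges to a linear function, computes
that the area growth of $e^{2x}g_{euc}$ is faster than quadratic, and carries
this back to the sequence along most rays. The simplest earlier proof that we
know is due to Y. Li and R. Sun \cite[Lemma 3.3]{LS}, who state the estimate in
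$L^p$ and allow the curvature to be a measure. They replace the John--Nirenberg
radius by a weighted maximum of the gradient of the harmonic part. Their proof
still passes through point selection, blowup, Liouville's theorem, convergence
of the exponentials, the computation for $e^{2x}g_{euc}$, and Egorov's theorem.

None of these steps is needed here. We rescale $g$ by a constant so that the
harmonic part has maximum $0$ on $\overline{D_{1/2}}$. By Harnack's inequality
it is then enough to bound $u^+=\max\{u,0\}$ in $L^1(D_{3/4})$. Now $u$ can be
read off from the distance function:
$$
u=\phi+\log|\nabla\phi|,\qquad\text{where }\phi=\log\big(1+d_g(0,\cdot)\big).
$$
Quadratic area growth bounds the Dirichlet energy of $\phi$ between any two
consecutive integer levels, and the Sobolev inequality turns this into the
required bound. We obtain the following.

\begin{thm}\label{main1}
Fix any $\epsilon_0\in(0,2\pi)$. Suppose that $g=e^{2u}g_{euc}$ is smooth on
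$D$, that $\int_D|K(g)|d\mu_g\leq\epsilon_0$, and that
\begin{equation}\label{growth}
\mu(B_r^g(a),g)\leq\Lambda\pi r^2\qquad\text{for all }r>0
\end{equation}
holds at the point $a=0$. Then
\begin{equation}\label{est1}
\|\nabla u\|_{L^{2,\infty}(D_{1/2})}\leq C(\epsilon_0)\Lambda,
\end{equation}
and, for $1\leq p<2$,
\begin{equation}\label{est2}
\|u\|_{W^{1,p}(D_{1/2})}\leq
C(\epsilon_0,p)\big(\Lambda+|\log\mu(D_{1/2},g)|\big).
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{LST} follows by taking $\Lambda=\Lambda_1$ and any
$\epsilon_0<\frac43\pi$. The linear growth in $\Lambda$ in \eqref{est1} is
optimal, and \eqref{est2} is false for $\epsilon_0=2\pi$; see Section
\ref{examples}.
\end{rem}

If the center may be chosen, the gradient estimate needs no smallness of the
curvature.

\begin{thm}\label{main2}
Suppose that $g=e^{2u}g_{euc}$ is smooth on $D$ and satisfies \eqref{growth} at
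every $a\in D_{1/2}$. Then, with an absolute constant $C$,
$$
\|\nabla u\|_{L^{2,\infty}(D_{1/2})}\leq C\Big(\Lambda+\int_D|K(g)|d\mu_g\Big).
$$
\end{thm}

Smallness was already removed in \cite[Theorem 3.4]{LS}, by a second compactness
argument and with an unspecified constant. What Theorem \ref{main2} adds is the
linear bound. It has the following consequence.

\begin{cor}\label{complete}
If $(D,e^{2u}g_{euc})$ is an open subset of a smooth complete surface
$(\Sigma,g)$, then, with an absolute constant $C$,
$$
\|\nabla u\|_{L^{2,\infty}(D_{1/2})}\leq C\Big(1+\int_\Sigma|K(g)|d\mu_g\Big).
$$
\end{cor}

The devices that we combine are known. The splitting of $u$ is used in
\cite{LST,LS}, and the exponential estimate for the potential is that of Brezis
and Merle \cite{BM}. Its analogue on curves is familiar from Reshetnyak's theory
\cite{R}. The energy bound for the logarithm of the distance is the logarithmic
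cutoff argument, by which quadratic area growth implies parabolicity \cite{CY}.
Lytchak and Stadler \cite[Section 4]{LyS} recently used a radial version of it
to bound a conformal factor from below under an almost Euclidean area bound.
Passing from energy bounds between levels to integrability through the Sobolev
inequality is an idea of Boccardo and Gallou\"et \cite{BG}.

Section 2 recalls the standard facts that we use, and Theorem \ref{main1} is
proved in Section 3. The last section, which is not needed for Theorem
\ref{LST}, contains the proofs of Theorem \ref{main2} and Corollary
\ref{complete} and two examples.

\section{Preliminary}

Gradients, norms and integrals are Euclidean unless $g$ is indicated, $|E|$ is
the Lebesgue measure of $E$, and
$\|F\|_{L^{2,\infty}}=\sup_{t>0}t\,|\{|F|>t\}|^{1/2}$. Constants $C$ are
absolute unless we say otherwise. Letting $r\to0$ in \eqref{growth} shows that
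$\Lambda\geq1$.

Let $u\in C^\infty(D)$ and $g=e^{2u}g_{euc}$. Put $f=-\Delta u$, and suppose
that $\kappa:=\|f\|_{L^1(D)}=\int_D|K(g)|d\mu_g$ is finite. Define
$$
v(z)=\frac1{2\pi}\int_D\log\frac{2}{|z-\zeta|}\,f(\zeta)\,d\zeta .
$$
Then $u-v$ is harmonic on $D$, and in particular $v$ is smooth there. With
$c=\max_{\overline{D_{1/2}}}(u-v)$ we can write
\begin{equation}\label{split}
u=v+w+c,\qquad \Delta w=0,\qquad \max_{\overline{D_{1/2}}}w=0 .
\end{equation}
The first lemma collects the usual estimates for $v$; cf.\ \cite{BM}.

\begin{lem}\label{potential}
For $1\leq p<2$ we have
\begin{equation}\label{v1}
\|v\|_{W^{1,p}(D)}\leq C(p)\kappa,\qquad
\|\nabla v\|_{L^{2,\infty}(D)}\leq\kappa .
\end{equation}
If $\kappa\leq\epsilon_0<2\pi$, then for every line segment $\gamma\subset D$,
\begin{equation}\label{v2}
\int_\gamma e^{|v|}ds\leq C(\epsilon_0),\qquad
\int_De^{2|v|}\leq C(\epsilon_0).
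\end{equation}
\end{lem}

\begin{proof}
The kernel is bounded in $W^{1,p}(D)$ uniformly in $\zeta\in D$, which gives the
first estimate. Since $\int_E|z-\zeta|^{-1}dz\leq2\sqrt{\pi|E|}$, we have
$\int_E|\nabla v|\leq\kappa|E|^{1/2}$ for measurable $E\subset D$. The choice
$E=\{|\nabla v|>t\}$ gives the second.

For \eqref{v2} we may suppose $\kappa>0$. As $2/|z-\zeta|\geq1$, Jensen's
inequality gives
$$
e^{n|v(z)|}\leq\int_D\Big(\frac2{|z-\zeta|}\Big)^{n\epsilon_0/2\pi}\,
\frac{|f(\zeta)|}{\kappa}\,d\zeta,\qquad n=1,2.
$$
The exponent is less than $n$. So the integral of this kernel in $z$, over
$\gamma$ when $n=1$ and over $D$ when $n=2$, is at most $C(\epsilon_0)$.
\end{proof}

The second lemma is a form of Harnack's inequality.

\begin{lem}\label{harnack}
If $w$ is harmonic on $D$ and $\max_{\overline{D_{1/2}}}w=0$, then
$$
\|w\|_{C^1(D_{1/2})}\leq C\int_{D_{3/4}}w^+ .
$$
\end{lem}

\begin{proof}
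Let $M=\frac{144}{\pi}\int_{D_{3/4}}w^+$. By the mean value property on disks of
radius $\frac1{12}$, the harmonic function $h=M-w$ is nonnegative on $D_{2/3}$.
Its minimum on $\overline{D_{1/2}}$ is $M$, so Harnack's inequality gives
$h\leq CM$ and $|\nabla h|\leq Ch\leq CM$ on $D_{1/2}$.
\end{proof}

We use the Sobolev--Poincar\'e inequality in the form
\begin{equation}\label{sobolev}
\|\psi\|_{L^3(D_{3/4})}\leq
C\big(\|\nabla\psi\|_{L^2(D_{3/4})}+\|\psi\|_{L^3(D_{1/2})}\big),
\qquad\psi\in W^{1,2}(D_{3/4});
\end{equation}
see \cite[Lemmas 7.12 and 7.16]{GT}.

Finally, a distance function $\rho=d_g(a,\cdot)$ is locally Lipschitz, hence
differentiable almost everywhere, and
\begin{equation}\label{eikonal}
|\nabla\rho|=e^u\qquad\text{a.e. on }D.
\end{equation}
This does not require completeness. Straight segments give
$|\nabla\rho|\leq e^u$. Conversely, let $\rho$ be differentiable at $z\neq a$.
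For small $t$, each path from $a$ to $z$ meets the circle $|\zeta-z|=t$, so
$\rho(z)\geq\min_{|\zeta-z|=t}\rho(\zeta)+te^{u(z)}-o(t)$. Hence
$|\nabla\rho(z)|\geq e^{u(z)}$.

\section{Distance function and gradient estimate}

The area hypothesis enters only through the next lemma, in which curvature plays
no part.

\begin{lem}\label{key}
Suppose that $g=e^{2u}g_{euc}$ is smooth on $D$ and satisfies \eqref{growth} at
a point $a\in D$. Put $\phi=\log(1+d_g(a,\cdot))$. Then
$$
\int_{D_{3/4}}u^+\leq C\Big(\Lambda+\int_{D_{1/2}}\phi\Big).
$$
\end{lem}

\begin{proof}
By \eqref{eikonal}, $|\nabla\phi|=e^{u-\phi}$ a.e. For $j=0,1,2,\dots$, the set
$E_j=\{j\leq\phi<j+1\}$ lies in $B^g_{e^{j+1}}(a)$. Hence
$$
\int_{E_j}|\nabla\phi|^2\leq e^{-2j}\mu(E_j,g)\leq\pi e^2\Lambda .
$$
The function $\psi=(\Lambda+\phi)^{1/3}\geq1$ is Lipschitz on $D_{3/4}$, and
summing over $j$ gives
\begin{equation}\label{energy}
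\int_D|\nabla\psi|^2\leq\frac{\pi e^2\Lambda}{9}
\sum_{j=0}^\infty(\Lambda+j)^{-4/3}\leq C\Lambda^{2/3}.
\end{equation}
Therefore, by \eqref{sobolev},
\begin{equation}\label{cube}
\int_{D_{3/4}}\psi^3\leq C\Big(\Lambda+\int_{D_{1/2}}\phi\Big).
\end{equation}
On the other hand, $e^u=e^\phi|\nabla\phi|=3e^\phi\psi^2|\nabla\psi|$, so
$$
u=\phi+\log(3\psi^2)+\log|\nabla\psi|\leq4\psi^3+|\nabla\psi|^2
\qquad\text{a.e.}
$$
The right side is positive, so it also bounds $u^+$. We integrate over $D_{3/4}$
and use \eqref{energy}, \eqref{cube} and $\Lambda\geq1$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main1}]
In this proof the constants may depend on $\epsilon_0$. Write $u=v+w+c$ as in
\eqref{split}, and let
$$
g'=e^{-2c}g=e^{2(v+w)}g_{euc}.
$$
Condition \eqref{growth} is invariant under scaling, so it holds for $g'$ at
$a=0$. Since $w\leq0$ on $D_{1/2}$, \eqref{v2} gives
\begin{equation}\label{radius}
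d_{g'}(0,z)\leq\int_{[0,z]}e^v\,ds\leq C\qquad\text{for }z\in D_{1/2}.
\end{equation}
Lemma \ref{key}, applied to $g'$, now yields
$\int_{D_{3/4}}(v+w)^+\leq C\Lambda$. By Lemma \ref{harnack} and \eqref{v1},
\begin{equation}\label{w}
\|w\|_{C^1(D_{1/2})}\leq C\int_{D_{3/4}}\big((v+w)^++|v|\big)\leq C\Lambda .
\end{equation}
Together with \eqref{v1}, this proves \eqref{est1} and shows that
$\|u-c\|_{W^{1,p}(D_{1/2})}\leq C(p)\Lambda$.

It remains to bound $c$. By \eqref{v2}, both integrals
$\int_{D_{1/2}}e^{\pm2v}$ are at most $C$. By the Cauchy--Schwarz inequality
their product is at least $|D_{1/2}|^2$, so both are at least $1/C$. Using
\eqref{w}, we get
$$
\big|\log\mu(D_{1/2},g)-2c\big|
=\Big|\log\int_{D_{1/2}}e^{2v+2w}\Big|\leq C\Lambda,
$$
and \eqref{est2} follows.
\end{proof}

\section{Some applications and examples}

\subsection{Metrics with large total curvature}
In the proof of \eqref{est1}, the condition $\epsilon_0<2\pi$ served only to
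obtain \eqref{radius}. Averaging over the center replaces that step.

\begin{proof}[The proof of Theorem \ref{main2}]
We may suppose $\kappa<\infty$. Keep \eqref{split} and $g'=e^{-2c}g$. For
$a,z\in D_{1/2}$ put
$$
m(a,z)=|v(z)|+\int_0^1|\nabla v|\big(ta+(1-t)z\big)\,dt .
$$
The segment $[a,z]$ has length less than $1$, and $v+w\leq v\leq m(a,z)$ on it.
Hence $d_{g'}(a,z)\leq e^{m(a,z)}$. For each $t$, we integrate first in
whichever of the variables $a,z$ has coefficient at least $\frac12$. This gives
$$
\frac1{|D_{1/2}|}\int_{D_{1/2}}\int_{D_{1/2}}m(a,z)\,dz\,da
\leq\|v\|_{L^1(D)}+4\|\nabla v\|_{L^1(D)}\leq C\kappa .
$$
So some $a\in D_{1/2}$ satisfies
$$
\int_{D_{1/2}}\log\big(1+d_{g'}(a,z)\big)\,dz
\leq\int_{D_{1/2}}\big(1+m(a,z)\big)\,dz\leq C(1+\kappa).
$$
Lemma \ref{key}, applied to $g'$ at this point, gives
$\int_{D_{3/4}}(v+w)^+\leq C(\Lambda+\kappa)$. By Lemma \ref{harnack} and
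\eqref{v1}, $\|w\|_{C^1(D_{1/2})}\leq C(\Lambda+\kappa)$. Since
$\nabla u=\nabla v+\nabla w$, the theorem follows from \eqref{v1}.
\end{proof}

\subsection{Disks in a complete surface}
On a complete surface $(\Sigma,g)$, a ball $B$ of radius $r$ satisfies the
classical inequality
\begin{equation}\label{comparison}
\mu(B,g)\leq\Big(\pi+\frac12\int_\Sigma K^-d\mu_g\Big)r^2,
\qquad K^-=\max\{-K(g),0\}.
\end{equation}
We recall the argument, which also appears in \cite[Section 2]{LST}. Let
$\Theta\,dt\,d\theta$ be the area element in geodesic polar coordinates, and let
$T(\theta)$ be the cut time. The equation $\Theta_{tt}=-K\Theta$ gives
$\Theta(t,\theta)\leq t\big(1+\int_0^{T(\theta)}K^-\Theta\,ds\big)$ for
$t<T(\theta)$, and integration in $t$ and $\theta$ gives \eqref{comparison}.

\begin{proof}[The proof of Corollary \ref{complete}]
A ball of $(D,d_g)$ lies in the ball of $\Sigma$ with the same center and
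radius. By \eqref{comparison}, Theorem \ref{main2} applies with
$\Lambda=1+\frac1{2\pi}\int_\Sigma K^-d\mu_g$.
\end{proof}

\subsection{Two examples}\label{examples}
First let $u=kx$ with $k>0$, so that $K(g)=0$. The map $z\mapsto e^{kz}/k$ is a
local isometry from $(D,g)$ to $(\C,g_{euc})$, and it takes each value at most
$1+k/\pi$ times. It sends a ball of radius $r$ into a disk of radius $r$. Thus
\eqref{growth} holds at every point with $\Lambda=1+k/\pi$, while
$\|\nabla u\|_{L^{2,\infty}(D_{1/2})}=k\sqrt\pi/2$. The linear growth in
$\Lambda$ in \eqref{est1} therefore cannot be improved.

Next consider, for $\delta>0$, the cigar metrics
$$
g_\delta=e^{2u_\delta}g_{euc}=\frac{g_{euc}}{L_\delta(\delta^2+|z|^2)},
\qquad L_\delta=\pi\log\Big(1+\frac1{4\delta^2}\Big).
$$
They are complete on $\C$, and
$-\Delta u_\delta=2\delta^2(\delta^2+|z|^2)^{-2}>0$. By \eqref{comparison},
\eqref{growth} holds at every point with $\Lambda=1$. Moreover,
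$$
\mu(D_{1/2},g_\delta)=1,\qquad
\int_D|K(g_\delta)|d\mu_{g_\delta}=\frac{2\pi}{1+\delta^2}<2\pi .
$$
As $\delta\to0$, however, $u_\delta\to-\infty$ uniformly on
$D_{1/2}\setminus D_{1/4}$. So \eqref{est2} fails for $\epsilon_0=2\pi$.

\begin{thebibliography}{99}

\bibitem{BG} L. Boccardo and T. Gallou\"et,
\emph{Non-linear elliptic and parabolic equations involving measure data},
J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BM} H. Brezis and F. Merle,
\emph{Uniform estimates and blow-up behavior for solutions of
$-\Delta u=V(x)e^u$ in two dimensions},
Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CY} S. Y. Cheng and S. T. Yau,
\emph{Differential equations on Riemannian manifolds and their geometric
applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
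2nd ed., Springer, 1983.

\bibitem{LST} Y. Li, J. Sun and H. Tang,
\emph{Metrics on a surface with bounded total curvature},
arXiv:1911.02856 (2019).

\bibitem{LS} Y. Li and R. Sun,
\emph{Integral gradient estimates on a closed surface},
arXiv:2507.12790 (2025).

\bibitem{LWZ} Y. Li, G. Wei and Z. Zhou,
\emph{John--Nirenberg radius and collapse in conformal geometry},
arXiv:1708.02176 (2017).

\bibitem{LyS} A. Lytchak and S. Stadler,
\emph{Lower curvature bounds on metric surfaces via the Bishop--Gromov
inequality}, arXiv:2610.02940 (2026).

\bibitem{R} Yu. G. Reshetnyak,
\emph{Two-dimensional manifolds of bounded curvature},
in: Geometry IV, Encyclopaedia Math. Sci. \textbf{70}, Springer, 1993, 3--163.

\end{thebibliography}

\end{document}
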